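\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathfrak H}\newcommand{\pp}{\mathfrak p}
\newcommand{\MM}{\mathcal M}\newcommand{\UU}{\mathcal U}
\newcommand{\BB}{\mathcal B}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Wr}{Wr}

\title[Modular differential equations with an integral solution]
{On the finiteness of modular differential equations with an integral solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We study the differential equation
\[
(\#)_n\qquad \partial^nf+\phi_1\partial^{n-1}f+\dots+\phi_nf=0
\]
for a function $f$ of weight $0$ on the upper half-plane $\HH$. Here $\partial$ is the Serre derivative, which acts in weight $w$ as $q\,d/dq-wE_2/12$ with $q=e^{2\pi i\tau}$. Each $\phi_i$ is a meromorphic modular form of weight $2i$ on $\Gamma=\mathrm{SL}_2(\Z)$, holomorphic at the cusp. We always require all solutions to be holomorphic on $\HH$.

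For $n=2$ and holomorphic coefficients this is the equation of Kaneko and Zagier \cite{KZ}, with its solutions of weight $k$ divided by $\eta^{2k}$. Kaneko and Koike \cite{KK} found modular solutions for all $k$ in several arithmetic progressions, the first of them being theta series of root lattices. All these solutions have bounded denominators, but few have integer coefficients once the leading coefficient is made equal to $1$. The vacuum character of a conformal field theory has this stronger property, and Mathur, Mukhi and Sen \cite{MMS} proposed to classify rational theories by listing the equations $(\#)_n$ with such a solution.

The first question about this program is whether the list is finite. The case $n=2$ is well understood \cite{MMS,CM}, and vertex operator algebras of rank three are studied in \cite{FM}. For $n\le5$ an equation with holomorphic coefficients is determined by its exponents, and lists have been obtained by computer search \cite{KLP}. From $n=6$ on there are accessory parameters. Examples are known \cite{GS}, but we know of no published finiteness theorem.

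We prove finiteness in every order (Theorem 1 in Section 2). We assume that the equation is irreducible with exponents distinct modulo $\Z$, and we exclude monodromy induced from a subgroup with several cusps, where infinite families do exist. Integrality of a single solution suffices: neither positivity nor a vertex operator algebra is needed. In fact the denominator of a solution grows exponentially with the exponents, and a version of this holds when the $\phi_i$ have any given number of poles (Theorem 2 in Section 2).

After some local estimates in Section 3, we introduce a function which measures the instability of a parabolic bundle, and show that it is periodic up to a set of density zero (Section 4). This function governs the large primes in the denominators. Comparing primes in opposite residue classes, we find that if one solution is integral, then all solutions are nearly integral (Proposition 2 in Section 5). A determinant argument then forces the monodromy to be induced (Section 6).

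The congruence property of Calegari, Dimitrov and Tang \cite{CDT} is our starting point. Section 5 is modelled on the hypergeometric case, namely on Christol's integrality criterion \cite{Ch} and on the observation of Rodriguez-Villegas \cite{RV} that integrality of certain factorial ratios is the interlacing condition of \cite{BH}. Section 6 follows the pattern of the Borel--Dwork criterion, with a zero estimate of Shidlovskii's type.

\section{Finiteness of equations with an integral solution}

Let $V$ be the space of solutions of $(\#)_n$, on which $\Gamma$ acts by $f|\gamma=f\circ\gamma$. Let $a=(a_1,\dots,a_n)$ be the exponents at the cusp, in any order, and put
\[
\ell=\frac{n(n-1)}2-6\sum_ia_i,\qquad \kappa=\max(1,|a_1|,\dots,|a_n|).
\]
The \emph{Wronskian index} $\ell$ is six times the number of zeros of the Wronskian in $\Gamma\backslash\HH$, the elliptic points having weights $1/2$ and $1/3$. It vanishes exactly when the $\phi_i$ are holomorphic.

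We call the equation \emph{non-degenerate} if $V$ is irreducible and the $a_i$ are distinct modulo $\Z$. We say that it is of \emph{unit type} if $V$ is induced from a subgroup of $\Gamma$ with at least two cusps. In particular, a primitive representation is never of unit type. An \emph{integral solution} is a solution
\[
f=q^{a_1}(b_0+b_1q+b_2q^2+\cdots),\qquad a_1\in\Q,\quad b_0\ne0,
\]
where the $b_j$ are integers with no common factor. Thus $|b_0|$ is the common denominator of the normalized solution $f/b_0$.

\begin{theorem}
For each $n$ there are only finitely many non-degenerate equations $(\#)_n$ with $\ell<6$, not of unit type, which have an integral solution with $b_0=1$.

More precisely, there is $c=c(n)>0$ such that, apart from finitely many equations, every integral solution of a non-degenerate equation $(\#)_n$ with $\ell<6$, not of unit type, satisfies $|b_0|\ge e^{c\kappa}$.
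\end{theorem}

\begin{theorem}
For all $n$ and $\ell$ there are positive constants $M,c,\kappa_0$ with the following property. If a non-degenerate equation of order $n$ and index $\ell$ is not of unit type and has $\kappa\ge\kappa_0$, then each of its integral solutions satisfies
\[
\max_{0\le j\le M}|b_j|\ge e^{c\kappa}.
\]
\end{theorem}

\begin{remark}
1. Equations of unit type must be excluded. For odd $m$ the function
\[
\frac12q^{-m/48}\Bigl(\prod_{j\ge1}(1+q^{j-1/2})^m+\prod_{j\ge1}(1-q^{j-1/2})^m\Bigr)
\]
is an integral solution, with $b_0=1$, of a non-degenerate equation with $n=3$ and $\ell=0$. Its monodromy is induced from $\Gamma_0(2)$.

2. For large $\ell$ the number of equations cannot be bounded, since we may multiply all solutions by $j(\tau)+b$ with $b\in\Z$.
\end{remark}

Both theorems follow from the next one, which also gives information on equations of unit type. Let $f_i=q^{a_i}(1+O(q))$ be the normalized solutions, and let $V_S$ be the span of the $f_i$ with $i\in S$. A \emph{system of imprimitivity} is a decomposition of $V$ into a direct sum of subspaces, the blocks, which are permuted by $\Gamma$.

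\begin{theorem}
For all $n$ and $\ell$ there is $M$ with the following property. Consider a sequence of non-degenerate equations of order $n$ and index $\ell$, with integral solutions, such that
\[
\kappa\to\infty,\qquad a/\kappa\to\lambda\in\R^n,\qquad \log\max_{j\le M}|b_j|=o(\kappa).
\]
Let $S$ be a level set of $i\mapsto\lambda_i$. Then, for all but finitely many members of the sequence, $V_S$ is a sum of blocks of a system of imprimitivity.
\end{theorem}

Since $\lambda\ne0$ and $\sum\lambda_i=0$, the subspace $V_S$ is proper. It is stable under $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. So $T$ has at least two orbits on the blocks, and the conclusion implies that the equation is of unit type.

\medskip
We now fix notation for a non-degenerate equation with an integral solution $f$. Two results of \cite{CDT} are needed. If $T$ acts semisimply on a holomorphic vector-valued modular form on $\Gamma$, then any component in $\Z[[q]]$ is a modular form on a congruence subgroup (Theorem 7.3.3 there). The same conclusion holds for a modular form with integer coefficients on a subgroup of finite index (the main theorem there). The first result applies to $\Delta^{m'}f^m$ for suitable $m,m'>0$, through the $m$-th symmetric power of $V$. So $f$ is invariant under a subgroup of finite index, and by the second result under a congruence subgroup. By irreducibility, $V$ is a congruence representation.

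There are only finitely many irreducible congruence representations of a given dimension \cite{NW}, so we may fix one. Choose a model $\rho:\Gamma\to\mathrm{GL}_n(\Q(\zeta_N))$, trivial on $\Gamma(N)$, with $\rho(T)$ diagonal. It preserves a diagonal positive hermitian form. Let
\[
F={}^t(F_1,\dots,F_n),\qquad F_i=c_if_i,\quad F_1=f,\qquad F|\gamma=\rho(\gamma)F.
\]
Galois conjugation of Fourier coefficients permutes the $f|\gamma$. It therefore preserves each line $\C f_i$, and the $f_i$ have rational coefficients.

The matrix units are linear combinations of the $\rho(\gamma)$. By the $q$-expansion principle there is thus a multiple $N_0$ of $6N\cdot n!\cdot|\mathrm{SL}_2(\Z/N)|$, depending only on $\rho$, such that every $F_i$ is integral and non-zero modulo every prime $\pp\nmid N_0$ of $\Q(\zeta_N)$. For each rational prime $p$ we fix one $\pp$ above it.

We use the coordinate $z=1/j(\tau)\in q+q^2\Z[[q]]$ and the derivation
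\[
D=z\frac d{dz}=\frac{E_4}{E_6}\,q\frac d{dq}.
\]
Wronskians $\Wr$ are taken with respect to $D$, and $\ord$ is the order at $z=0$. Suppose that $g_1,\dots,g_m$ is a basis of a $\Gamma$-stable space of modular functions, whose poles in $\HH$ lie at elliptic points and have order at most $t$ on the $j$-line. A power of their Wronskian is a rational function of $z$, and hence
\begin{equation}\label{W}
\ord\Wr(g_1,\dots,g_m)+\#\{\text{zeros of }\Wr(g_1,\dots,g_m)\text{ in }\Gamma\backslash\HH\}\le2mt+m^2.
\end{equation}
The first term is at least $\sum\ord g_i$.

Write $(\#)_n$ as $Lf=0$, where $L=D^n+p_1D^{n-1}+\dots+p_n$ and $p_i\in\Q(z)$. We have
\begin{equation}\label{Psi}
\Wr(F)=c_F\,z^{\sum a_i}(1-1728z)^e\,\Psi(z).
\end{equation}
Here $e\in\frac12\Z$, and $\Psi\in\Z[z]$ is primitive, of degree at most $\ell/6$, with $\Psi(0)\ne0$. The operator $L$ is Fuchsian, and $(1-1728z)^i\Psi p_i$ is a polynomial of degree at most $i+\deg\Psi$. Let $h$ be the logarithm of the largest absolute value of a coefficient of $\Psi$.

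Unless stated otherwise, constants and the word ``bounded'' depend only on $\rho$, $\ell$ and, later, $\lambda$.

\begin{lemma}\label{coef}
\textup{(i)} For every prime $p$ the Gauss norm of $N^ip_i$ is at most $1$.

\textup{(ii)} There is a radius $r_0<10^{-4}$, bounded below, such that $\Psi$ has no zero in $r_0/2<|z|<2r_0$ and $p_i=O(\kappa^i)$ on $|z|=r_0$.

\textup{(iii)} For a suitable $M=M(n,\ell)$ we have $h=O(\log2\kappa+\log\max_{j\le M}|b_j|)$.
\end{lemma}

\begin{proof}
Put $W_i=\Wr(f_1,\dots,f_i)$ and $u_i=D\log(W_i/W_{i-1})$, so that
\[
L=(D-u_n)\cdots(D-u_1).
\]
The $W_i$ are series in $q^{1/N}$ with bounded denominators. On quotients of such series the Gauss norm is multiplicative and is not increased by $ND$. This gives (i).

Since $\deg\Psi$ is bounded, we can choose $r_0$ from a fixed finite set so that the annulus contains no zero of $\Psi$. Each $W_i$ has $O(\kappa)$ zeros and poles on the compact curve $X(N)$. Put $\zeta=z^{1/N}$. By the Poisson--Jensen formula on that curve, in a fixed disc containing $|z|\le2r_0$ the function $d\log W_i/d\zeta$ is a sum of $O(\kappa)$ terms $\pm(\zeta-\zeta_\nu)^{-1}$ and of a holomorphic function of size $O(\kappa)$.

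The mean of $\sum|\zeta-\zeta_\nu|^{-1}$ over $2r_0/3<|z|<3r_0/2$ is $O(\kappa)$. So on half of the area of this annulus $D^{j-1}u_i=O(\kappa^j)$ for all $i,j\le n$, and there $p_i=O(\kappa^i)$. As $p_i$ is rational of bounded degree, without poles in the larger annulus, (ii) follows.

For (iii), consider the operators $L'$ of order at most $n$, with polynomial coefficients of degree at most $n+\ell$, such that $\ord L'f>a_1+M$. If $M$ is large, \eqref{W} shows that $L'$ is not injective on $V$. Then $L'V=0$ by irreducibility, so $L'$ is a polynomial multiple of $L$. These operators are the solutions of a linear system of bounded size, which has a non-zero solution. Cramer's rule gives one of logarithmic height $O(\log2\kappa+\log\max_{j\le M}|b_j|)$. Every zero of $\Psi$ is a pole of $p_1=-D\log\Wr(F)$, hence a zero of the leading coefficient of $L'$. This bounds $h$.
\end{proof}

\begin{proof}[Proof of Theorems 1 and 2, assuming Theorem 3]
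If Theorem 2 were false, we would obtain a sequence as in Theorem 3 with no member of unit type, which is impossible.

If $\ell<6$, then $\Psi=\pm1$. By Lemma \ref{coef}, $N^i(1-1728z)^ip_i$ is a polynomial of degree at most $i$ with integer coefficients of size $O(\kappa^i)$. So only finitely many equations with an integral solution have $\kappa$ below a given bound. Moreover the recursion for the $b_j$ gives $|b_j|\le(2\kappa)^{O(1)}|b_0|$ for $j\le M$. Theorem 1 now follows from Theorem 2.
\end{proof}

In the rest of the paper we are in the situation of Theorem 3, with $\rho$ fixed by passing to a subsequence. By Lemma \ref{coef} we have $h=o(\kappa)$. Two small parameters $\eps$ and $\delta$ will occur. They are held fixed as $\kappa\to\infty$, and implied constants do not depend on them.

\section{Local size of the coefficients}

We first remove the zeros of $\Psi$ which lie near the cusp. For a prime $p$, ``the disc'' means $|z|_p<1$, and we put $\hbar=N$. For the infinite place it means $|z|\le r_0$, and we put $\hbar=1/\kappa$. Let $\Phi$ be the matrix with rows $(f_i,\hbar Df_i,\dots,(\hbar D)^{n-1}f_i)$.

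\begin{lemma}\label{frame}
At each place there is a factorization $\Phi=\Xi B$, with $\hbar D\Xi=\Xi A$, where $A$ and $B$ are matrices of rational functions of bounded degree without poles in the disc. On the disc $\|B\|\le1$. Furthermore
\[
\begin{aligned}
&\|A\|\le1, &&|\det B(0)|\ge|\Psi(0)|_p &&\text{at a prime }p,\\
&\|A\|=O(1), &&|\det B(0)|\gg e^{-h} &&\text{at infinity.}
\end{aligned}
\]
The eigenvalues of $A(0)$ are the $\hbar a_i$.
\end{lemma}

\begin{proof}
Start with $\Xi=\Phi$. By Lemma \ref{coef} the companion matrix $A$ satisfies the required bound on the boundary, which at a prime means for the Gauss norm.

Suppose that $\det\Xi$ vanishes at a point $\alpha\ne0$ of the disc, where $\Xi$ is computed from a basis of formal solutions at $\alpha$. Multiply $\Xi$ on the right by a constant isometry, so that its first column vanishes at $\alpha$. Then divide that column by
\[
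\omega=z-\alpha\quad\text{(at a prime)},\qquad \omega=\frac{r_0(z-\alpha)}{r_0^2-\bar\alpha z}\quad\text{(at infinity)}.
\]
On the boundary $|\omega|=1$, and $|D\omega/\omega|$ is at most $1$, respectively $O(1)$. So the bound for $A$ persists. After at most $\deg\Psi$ steps $A$ has no pole in the disc, and the maximum principle applies. Finally $|\det B(0)|$ is at least the product of $\min(1,|\alpha|)$ over the roots of $\Psi$, which gives the stated bounds.
\end{proof}

For a place $v$ let $h_v(J)\ge0$ be the logarithm of the largest $v$-adic absolute value of the coefficients of $z^0,\dots,z^J$ in the series $z^{-a_i}f_i$. Define the non-zero integer
\[
\Pi_J=\prod_{i,l=1}^n\prod_{j=1}^JN(a_i-a_l+j).
\]

\begin{lemma}\label{local}
\textup{(i)} For every prime, $h_p(J)\le-\log|\Psi(0)\Pi_J|_p$.

\textup{(ii)} For $p\nmid N_0$ we have $h_p(J)\le-\log|\Psi(0)|_p+O(\log\kappa)$. The last term may be omitted if $\Wr(F)\not\equiv0\pmod\pp$.

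\textup{(iii)} Let $J\sim\eps\kappa$ with $0<\eps<1/2$. Then $\sum_{p\le2NJ}h_p(J)=O(J)$, and
\[
-\sum_{p>2NJ}\log|\Pi_J|_p=O\Bigl(J\log\frac1\eps\Bigr),\qquad \sum_vh_v(J)=O\Bigl(J\log\frac1\eps\Bigr).
\]
\end{lemma}

\begin{proof}
Write the $i$-th row of $\Xi$ as $z^{a_i}\sum y_jz^j$, and $A=\sum A_jz^j$. Then
\begin{equation}\label{rec}
y_j\bigl(\hbar(a_i+j)-A_0\bigr)=\sum_{j'<j}y_{j'}A_{j-j'}.
\end{equation}
The matrix on the left has determinant $\prod_l\hbar(a_i-a_l+j)$. At a prime, $\|y_0\|\le|\det B(0)|^{-1}$. Since $f_i$ is the product of this row with the first column of $B$, we get (i).

For (ii), the $F_i$ are $\pp$-integral, so $h_p(J)\le-\log|\prod c_i|_\pp$. The leading coefficient in \eqref{Psi} gives $|\prod c_i|_\pp\ge|c_F\Psi(0)|_\pp$. It remains to show $|c_F|_\pp\ge\kappa^{-O(1)}$.

We use the theorem of Dwork and Robba \cite{DR}. It states that if $g_1,\dots,g_n$ are linearly independent analytic functions on the open $p$-adic unit disc, and $m\ge n$, then the coefficients in the relations
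\[
g_i^{(m)}/m!=\sum_{j<n}\gamma_{m,j}\,g_i^{(j)}\qquad(1\le i\le n)
\]
have Gauss norm at most $m^{n-1}$. Take as variable $\zeta=z^{1/N}$, and let $g_i=z^{-\min a_l}F_i$. The reductions of the $g_i$ are non-zero. Their orders $m_i$ in $\zeta$ are distinct, and they are $O(\kappa)$ because the $F_i$ have $O(\kappa)$ poles on $X(N)$. So the constant term of $\det(g_i^{(m_l)}/m_l!)$ is a unit. By the theorem, the Gauss norm of this determinant is at most $\kappa^{O(1)}|c_F|_\pp$. This proves (ii).

For each $p\mid N_0$ we have $-\log|\Pi_J|_p=O(J+\log\kappa)$. The first assertion of (iii) therefore follows from (i), (ii), Chebyshev's bound and $h=o(\kappa)$. The second holds because $|\Pi_J|\le O(\kappa)^{n^2J}$, while $\Pi_J$ is divisible by the part of $J!^{n^2}$ prime to $N$.

At infinity, the inverse of the matrix in \eqref{rec} has norm $O(\prod_l\kappa/|a_i-a_l+j|)$. Also $\prod_{j\le J}|a_i-a_l+j|\ge J!\,e^{-O(J)}$. Hence $h_\infty(J)\le h+O(J\log(\kappa/J))$, and the third assertion follows.
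\end{proof}

\begin{remark}
The growth in Theorem 1 is the true one. By Sturm's bound, $b_0$ is the common denominator of the first $O(\kappa)$ coefficients of $f/b_0$. For $J=O(\kappa)$ all prime factors of $\Pi_J$ are $O(\kappa)$. So (i) and (ii), whose proofs do not use $h=o(\kappa)$ or any bound on $b_0$, give $\log|b_0|=O(\kappa)$ when $\ell<6$.
\end{remark}

\section{Instability and its recurrence}

Let $\varrho$ be a Galois conjugate of $\rho$, with $\varrho(T)=\mathrm{diag}(e^{2\pi i\alpha_j})$. The dual $\varrho^*$ is again such a conjugate, up to a diagonal change of basis. Let $\MM(\varrho)$ be the space of meromorphic vector-valued modular functions for $\varrho$. It has dimension $n$ over $\C(z)$.

Let $U\subset\MM(\varrho)$ be a subspace of dimension $r$. The wedge product of a basis of $U$ is proportional to a weakly holomorphic form $P=(P_I)_{|I|=r}$ for $\bigwedge^r\varrho$ which vanishes nowhere on $\HH$. This \emph{Pl\"ucker form} is unique up to constants and powers of $\Delta$. If $w$ is its weight, we define for $\beta\in\R^n$
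\[
\deg_\beta U=\min_I\,(\ord P_I-\beta_I)-\frac w{12},\qquad \beta_I=\sum_{i\in I}\beta_i,
\]
and
\[
\mu(\beta)=\mu_\varrho(\beta)=\max_U\deg_\beta U\ge0.
\]
Here $\deg_\beta U$ is the degree of a subbundle of a parabolic bundle, as in \cite{MS}. In particular
\begin{equation}\label{super}
\deg_\beta(U+U')+\deg_\beta(U\cap U')\ge\deg_\beta U+\deg_\beta U'.
\end{equation}
The whole space has degree $-\sum\beta_i$. The Pl\"ucker coordinates of the annihilator of $U$ are those of $U$ with complementary indices, up to signs and a power of $\eta$. Therefore
\begin{equation}\label{dual}
\mu_{\varrho^*}(\beta)=\mu_\varrho(-\beta)-\sum\beta_i.
\end{equation}

Call $\beta$ \emph{generic} if the $\alpha_i-\beta_i$ are distinct modulo $\Z$. Then each non-zero $G\in\MM(\varrho)$ has a unique \emph{leading index} $i$, at which $\ord G_i-\beta_i$ is least. By Gaussian elimination $U$ has a basis with distinct leading indices. They form the set $I(U)$ of all leading indices occurring in $U$, and $I(U)$ is the only $I$ attaining the minimum in $\deg_\beta U$. The point $x\lambda$ is generic for all real $x$ outside a discrete set.

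For $p\nmid N_0$ all these definitions make sense for modular forms of level $N$ over $\overline{\mathbb F}_p$, with $\varrho$ reduced modulo $\pp$. We write $\MM_p(\varrho)$ and $\mu_p$ for the resulting objects. Put $\Lambda_0=\{m\in\Z^n:\sum m_i=0\}$.

\begin{lemma}\label{noeth}
Let $\mathcal K\subset\R^n$ be compact.

\textup{(i)} The function $\mu$ is continuous and piecewise linear. As $m$ runs over $\Lambda_0$, only finitely many functions $\beta\mapsto\mu(m+\beta)$ on $\mathcal K$ occur.

\textup{(ii)} For all large $p$ we have $\mu_p=\mu$ on $\mathcal K$.

\textup{(iii)} The sets $\{m\in\Lambda_0:\mu(m+\beta)\ge t\}$, for $\beta\in\R^n$ and $t\in\R$, generate the closed sets of a Noetherian topology on $\Lambda_0$.
\end{lemma}

\begin{proof}
Put $e=\alpha+m$. The weakly holomorphic forms $G$ for $\varrho$ with $\ord G_i\ge e_i$ for all $i$ constitute a free $\C[E_4,E_6]$-module of rank $n$. The determinant of a homogeneous basis $G^1,\dots,G^n$ is a non-zero multiple of $\eta^{24\sum e_i}$ (see \cite[Theorem 3.4]{Ga}). By irreducibility $\det(G^j,\partial G^j,\dots,\partial^{n-1}G^j)\ne0$, so the weight of $G^j$ is at least $\frac{12}n\sum e_i-n+1$. The sum of the weights is independent of $m$. Hence the weights are bounded.

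A Pl\"ucker form can be written as
\[
P=\sum_{j_1<\dots<j_r}g_{j_1\dots j_r}\,G^{j_1}\wedge\dots\wedge G^{j_r},
\]
where the $g$'s are holomorphic modular forms without common factor which satisfy the Pl\"ucker relations. Then $\ord P_I\ge e_I$ for all $I$, with equality for some $I$. So if $\deg_{m+\beta}U\ge t$ with $\beta\in\mathcal K$, the weight $w$ of $P$ is bounded in terms of $\mathcal K$ and $t$. The function $\beta\mapsto\deg_{m+\beta}U$ on $\mathcal K$ depends only on $r$, $w$ and those integers $\ord P_I-e_I$ which lie below a fixed bound. This proves (i).

It also shows that $\mu(m+\beta)\ge t$ if and only if, for one of finitely many pairs $(r,w)$, there is a non-zero family of $g$'s satisfying the Pl\"ucker relations and the linear conditions
\[
\ord P_I\ge m_I+\beta_I+t+w/12\qquad(|I|=r).
\]
Common factors are allowed here, since removing one does not lower the degree. By elimination theory this is a Zariski closed condition on finitely many Fourier coefficients of the $G^j$.

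For $m=0$ the $G^j$ can be chosen over $\Q(\zeta_N)$, and their reductions form a basis modulo all large primes. Only finitely many of the above systems are needed to determine $\mu$ and $\mu_p$ on $\mathcal K$. This gives (ii).

Finally, $\partial G^j=\sum_l\vartheta_{lj}G^l$ with holomorphic modular forms $\vartheta_{lj}$ of bounded weights. Attach to $m$ the point formed by $e$, the $\vartheta_{lj}$ and the leading coefficients of the $G^j$. It lies in a finite union of affine spaces. Each Fourier coefficient of the $G^j$ is a fixed rational function of this point. Its denominator is a product of numbers $e_i-e_l+j$ with $j\ge1$, and these never vanish. So all the sets in (iii) are inverse images of Zariski closed sets under a single map, and (iii) follows.
\end{proof}

Let $E\subset\R^n$ be the smallest rational subspace containing $\lambda$, and let $\Lambda=E\cap\Z^n\subset\Lambda_0$. The next lemma adapts to a line in a lattice a known argument for iteration on Noetherian spaces \cite{BGT}. It is essential that both ends of the line are described by the same function.

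\begin{lemma}\label{recur}
There are a subgroup $\Lambda'\subset\Lambda$ of finite index and a $\Lambda'$-periodic, continuous, piecewise linear function $\mu^\flat$ on $\R^n$ with the following property. For all $u\in\Z$ outside a set of density zero, $\mu=\mu^\flat$ on the cube $\|\beta-u\lambda\|_\infty\le2$.
\end{lemma}

\begin{proof}
Give $\Lambda$ the topology of Lemma \ref{noeth}. Translations are homeomorphisms. If $Y$ is closed and $Y+m\subset Y$, then $Y+m=Y$ by the descending chain condition. It follows that the closure of a subgroup is a subgroup. Choose a minimal closed subgroup $\Lambda'$ of finite index. Then every subgroup of finite index in $\Lambda'$ is dense in $\Lambda'$.

Call $Y\subset\Lambda$ \emph{thin} if, for every $C$, only $o(X)$ of its points lie within distance $C$ of the segment $[-X,X]\lambda$. We claim that every proper closed subset of $\Lambda'$ is thin. If not, take a minimal counterexample $Y$. Its stabilizer $H$ has infinite index, since otherwise $Y$ would contain a dense coset. Hence $\lambda\notin H\otimes\R$. We can therefore find infinitely many $m_1,m_2,\ldots\in\Lambda'$, distinct modulo $H$, within a fixed distance of the line $\R\lambda$.

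By minimality, the intersection of two different sets $Y+m_i$ is thin. On the other hand, there are $C,c>0$ and a sequence $X\to\infty$ along which each $Y+m_i$ eventually has at least $cX$ points within distance $C$ of $[-2X,2X]\lambda$. There are only $O(X)$ lattice points in that region. This contradiction proves the claim.

Now put $\mu^\flat(\beta)=\min_{m\in\Lambda'}\mu(m+\beta)$. For each $\beta$, the $m\in\Lambda'$ with $\mu(m+\beta)>\mu^\flat(\beta)$ form a proper closed subset, hence a thin one. By Lemma \ref{noeth} (i), for any compact $\mathcal K$ we thus have $\mu=\mu^\flat$ on $m+\mathcal K$ for all $m\in\Lambda'$ outside a thin set. Taking $\mathcal K$ large gives the lemma.
\end{proof}

\section{Reduction modulo large primes}

The \emph{mass} of a set of primes is the sum of their logarithms. Fix $X>1$ and consider primes $\kappa/X\le p\le X\kappa$. Let $\bar F\in\MM_p(\rho)$ be the reduction of $F$, and let $\UU$ be the span of $\bar F,D\bar F,D^2\bar F,\dots$. Thus $\UU\ne\MM_p(\rho)$ exactly when $\Wr(F)\equiv0\pmod\pp$.

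Let $\UU'\subset\UU$ be a $D$-stable subspace of codimension $r\ge1$, and let $P',P$ be the Pl\"ucker forms of $\UU',\UU$. After multiplying $P$ by a power of $\Delta$ we have
\begin{equation}\label{psi}
P'\wedge\bar F\wedge\partial\bar F\wedge\dots\wedge\partial^{r-1}\bar F=\psi P,
\end{equation}
where $\psi$ is a holomorphic modular form on $\Gamma$ over $\overline{\mathbb F}_p$ with non-zero constant term. Let $w(\psi)\ge0$ be its weight. Since $\ord\partial^j\bar F_i\ge a_i$, comparing orders and weights gives
\begin{equation}\label{gap}
\deg_a\UU-\deg_a\UU'\ge\frac{w(\psi)-r(r-1)}{12}.
\end{equation}
Call $p$ \emph{$\delta$-exceptional} if $\UU\ne\MM_p(\rho)$ and $w(\psi)\le\delta\kappa$ for some $\UU'$.

\begin{lemma}\label{exc}
If $\delta$ is small in terms of $X$, then for large $\kappa$ the $\delta$-exceptional primes have mass $O(\delta\kappa\log(1/\delta))$.
\end{lemma}

\begin{proof}
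Put $J=\lfloor3n\delta\kappa\rfloor$. We may assume $p>2NJ$. For a set $I$ of $r$ indices, $0<r<n$, let
\[
L_I=\sum_{j=0}^r\frac{R_j}{R_0}\,\partial^{r-j}
\]
be the operator annihilating the $f_i$ with $i\in I$. Here the $R_j$ are the signed maximal minors of $(\partial^kf_i)_{i\in I,\,0\le k\le r}$. Put
\[
R^*=z^{-a_I}E_4^{-r(r-1)/4}R_0,\qquad H_j=(R^*)^2\,\frac{R_j}{R_0}\Bigl(\frac{E_6}{E_4^2}\Bigr)^j\in\Q[[z]].
\]
Each $H_j$ is a polynomial in the series $z^{-a_i}D^kf_i$, whose coefficients are fixed convergent series with bounded denominators. By Lemma \ref{local} (iii), its coefficients up to $z^J$ have logarithmic height $O(J\log(1/\delta))$.

For each $I$, some $H_j$ has a non-zero coefficient with index in $(\delta\kappa,J]$. Indeed, otherwise let $H_j^\flat$ be the truncation of $H_j$ at degree $\delta\kappa$, and put
\[
L^\flat=\Bigl(\frac{E_4}{E_6}\Bigr)^r\sum_jH_j^\flat\Bigl(\frac{E_4^2}{E_6}\Bigr)^j\partial^{r-j}.
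\]
This operator commutes with $\Gamma$ and has order $r<n$, so it is injective on $V$. We would have $\ord L^\flat f_i\ge a_i$ for all $i$, and $\ord L^\flat f_i\ge a_i+J$ for $i\in I$. Then \eqref{W} gives $J\le2n\delta\kappa+O(1)$, which is false.

Now discard the primes dividing $\Psi(0)\Pi_J\prod_{i\ne l}N(a_i-a_l)$. By Lemma \ref{local} (iii) their mass is $O(J\log(1/\delta))$. It suffices to show that for each remaining exceptional prime there is an $I$ such that all coefficients of the $H_j$ with index in $(\delta\kappa,J]$ vanish modulo $p$.

Let $\UU'$ be as in the definition. Let $L''=\partial^r+\chi_1\partial^{r-1}+\dots+\chi_r$ be the operator with $P'\wedge L''\bar F=0$. It is a right factor of the reduction of $(\#)_n$, whose coefficients are regular at the cusp. By Gauss's lemma the $\chi_j$ are regular at the cusp as well. By \eqref{psi} and Cramer's rule, $\psi\chi_j$ is then a holomorphic modular form of weight $w(\psi)+2j$.

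Since $\UU$ is $D$-stable, $\partial P$ is $P$ times a holomorphic modular form of weight $2$. So $\partial P=0$, and likewise $\partial P'=0$. Differentiating \eqref{psi} we obtain $\chi_1=-\partial\psi/\psi$.

The indicial roots of $L''$ are the $a_i\bmod p$ for $i$ in some set $I$ of size $r$. As $p\nmid\Pi_J$, Frobenius' method gives solutions of $L''$ with these exponents up to relative order $J$. They solve $(\#)_n$ to the same order, so they agree with the $f_i$. The leading coefficient of $R_0$ is a $p$-adic unit. Hence $R_j/R_0\equiv\chi_j$ modulo $(p,z^{J+1})$.

For $j=1$ this says $\partial R_0/R_0\equiv\partial\psi/\psi$. So the images of $R^*$ and $\psi E_4^{-w(\psi)/4}$ under $D\log$ differ by a constant, which is zero because both vanish at $z=0$. As $J<p$, the two series are proportional modulo $(p,z^{J+1})$. Therefore $H_j$ is congruent to a constant multiple of
\[
\psi\cdot\psi\chi_j\cdot E_6^j\big/E_4^{w(\psi)/2+2j}\qquad(\chi_0=1).
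\]
This is a polynomial in $z$ of degree at most $(2w(\psi)+8j)/12\le\delta\kappa$, as required.
\end{proof}

We say that $p$ \emph{belongs to} the conjugate $\varrho$ if the automorphism $\zeta_N\mapsto\zeta_N^p$ carries $\varrho$ to $\rho$. This depends only on $p\bmod N$.

\begin{lemma}\label{desc}
Let $p$ belong to $\varrho$, and put $x=\kappa/p$. The following hold uniformly in $p$ as $\kappa\to\infty$.

\textup{(i)} If $\UU=\MM_p(\rho)$, then $\mu_\varrho(x\lambda)=o(1)$.

\textup{(ii)} If $\UU\ne\MM_p(\rho)$ and $p$ is not $\delta$-exceptional, then $\mu_\varrho(x\lambda)>0$.

\textup{(iii)} In case \textup{(ii)}, suppose also that $p\nmid b_0$ and that $x$ lies in a fixed compact set on which $x\lambda$ is generic. Then $\partial\mu_\varrho/\partial\beta_1$ exists at $x\lambda$ and equals $-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{noeth} (ii) we may compute $\mu_\varrho$ in characteristic $p$. We use Cartier descent \cite{Ka}, which is elementary here. Raising the components to the $p$-th power carries a basis of $\MM_p(\varrho)$ to a basis of $\MM_p(\rho)$ annihilated by $D$. In this basis, the reduced echelon form of a $D$-stable subspace has entries annihilated by $D$, and these are $p$-th powers. So the $D$-stable subspaces of $\MM_p(\rho)$ are exactly the spans $U^{(p)}$ of the $p$-th powers of subspaces $U\subset\MM_p(\varrho)$. Pl\"ucker forms are raised to the $p$-th power as well. Therefore
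\[
\frac1p\deg_aU^{(p)}=\deg_{a/p}U=\deg_{x\lambda}U+o(1).
\]

In case (i) we have $\deg_a\UU=-\sum a_i=O(1)$. By \eqref{gap} all $D$-stable subspaces have degree at most $O(1)$, and the assertion follows.

In case (ii) write $\UU=U^{(p)}$. By \eqref{gap}, for large $\kappa$ every proper subspace of $U$ has smaller $\deg_{x\lambda}$ than $U$. Taking the zero subspace gives (ii). By \eqref{super} it also follows that $U$ is contained in every subspace of maximal degree.

For (iii), note that leading indices are the same for $a/p$ and for $x\lambda$ when $\kappa$ is large. Take a basis of $U$ with distinct leading indices. For any non-zero combination $G$ of the $p$-th powers of its members, $\ord G_i-a_i$ attains its minimum only at indices in $I(U)$. For $G=\bar F$ the minimum is $0$, and it is attained at $i=1$ because $p\nmid b_0$. So $1\in I(U)$. Hence $1\in I(U')$ for every subspace $U'$ of maximal degree, and this gives the derivative.
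\end{proof}

\begin{proposition}\label{stable}
For all positive integers $u$ outside a set of density zero, $\mu_\varrho(x\lambda)=0$ for all $x\in[u,u+1]$ and all conjugates $\varrho$.
\end{proposition}

\begin{proof}
By Lemma \ref{recur} it is enough to show that $\mu_\varrho^\flat$ vanishes on $E$. Suppose not. Then there is a non-empty open set $O\subset E$ on which $\mu_\varrho^\flat$ is positive and has constant right derivative with respect to $\beta_1$.

Each half of the line $\R\lambda$ is equidistributed in $E/\Lambda'$. By Lemma \ref{recur} there are compact intervals $K_+,K_-\subset(0,\infty)$ of positive length with the following property: for $x\in K_\pm$, the point $\pm x\lambda$ is generic, lies in $O+\Lambda'$, and has a neighbourhood on which $\mu_\varrho=\mu_\varrho^\flat$.

By the prime number theorem for arithmetic progressions, the primes belonging to $\varrho$ with $\kappa/p\in K_+$ have mass at least a positive constant times $\kappa$. Recall that $\log|b_0|=o(\kappa)$. By Lemma \ref{exc}, for small $\delta$ and large $\kappa$ one of these primes is neither $\delta$-exceptional nor a divisor of $b_0$. Case (i) of Lemma \ref{desc} is excluded, because $\mu_\varrho(x\lambda)$ has a positive lower bound on $K_+$. So $\partial\mu_\varrho/\partial\beta_1=-1$ at some point of $K_+\lambda$.

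By \eqref{dual} we have $\mu_{\varrho^*}(x\lambda)=\mu_\varrho(-x\lambda)>0$ on $K_-$. The same argument, with primes belonging to $\varrho^*$, gives $\partial\mu_{\varrho^*}/\partial\beta_1=-1$ at some point of $K_-\lambda$. By \eqref{dual} again, $\partial\mu_\varrho/\partial\beta_1=0$ at some point of $-K_-\lambda$. The two values contradict the choice of $O$.
\end{proof}

We can now improve the bound of Lemma \ref{local} (iii) at the finite places.

\begin{proposition}\label{small}
Let $J\sim\eps\kappa$. Then
\[
\limsup_{\kappa\to\infty}\frac1J\sum_ph_p(J)=o\Bigl(\log\frac1\eps\Bigr)\qquad\text{as }\eps\to0.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{local}, the primes $p\le2NJ$ contribute $O(J)$, and the terms $-\log|\Psi(0)|_p$ contribute $o(\kappa)$. Beyond this, a prime $p>2NJ$ contributes at most $n^2\log p$. It contributes only if $p\mid\Pi_J$ and $\Wr(F)\equiv0\pmod\pp$.

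Such primes lie in a range $\kappa/X\le p\le X\kappa$, with $X$ depending on $\eps$. By Lemma \ref{desc} (ii), those with $\mu_\varrho(\kappa\lambda/p)=0$ for all $\varrho$ are $\delta$-exceptional, for any fixed $\delta$ and large $\kappa$. By Lemma \ref{exc} their mass is $o(\kappa)$.

For any other such prime write $pu=N|a_i-a_l+j|$, where $1\le j\le J$ and $u$ is a positive integer. We have $\lambda_i\ne\lambda_l$, since otherwise the right side is less than $2NJ$. For small $\eps$ it follows that
\[
u=O(1/\eps),\qquad \frac\kappa p=\frac u{N|\lambda_i-\lambda_l|}+O(1).
\]
By Proposition \ref{stable}, $u$ lies in a set $\mathcal Z$ of density zero which does not depend on $\eps$. For given $i,l,u$ the prime lies in an interval of length $NJ/u$. By the prime number theorem, the primes in that interval have mass at most $NJ/u+o(\kappa)$. Finally, the sum of $1/u$ over $u\in\mathcal Z$ with $u=O(1/\eps)$ is $o(\log(1/\eps))$.
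\end{proof}

\section{An auxiliary determinant}

Suppose that Theorem 3 is false. After passing to a subsequence, $V_S$ is then not a sum of blocks of any system of imprimitivity. Put
\[
r=|S|,\qquad d=\binom nr,\qquad s=d+1,\qquad t=\lfloor\eps\kappa\rfloor,\qquad g=\Wr(f_i)_{i\in S}.
\]
We have $\ord g=a_S$. We identify $V$ with the fixed representation $\rho$ by means of the basis $F_i$, and regard $a$ and $\lambda$ as diagonal operators on it. By Schur's lemma their averages under conjugation by $\Gamma$ are the scalars $\frac1n\sum a_i=O(1)$ and $0$.

\begin{proposition}\label{zero}
There is an integer $C_1$, depending only on $n$, with the following property for small $\eps$ and large $\kappa$. If $Q(z,Y)=\sum_{i=0}^sQ_i(z)Y^i$ is non-zero and $\deg Q_i<t$ for all $i$, then
\[
\ord Q(z,Dg/g)\le C_1t.
\]
\end{proposition}

\begin{proof}
The space $\mathcal W=(\bigwedge^rV)^{\otimes s}$ has an orthogonal basis of monomials in the $F_i$. These are eigenvectors of $a$ and $\lambda$, acting as derivations. Let $\varphi$ be a $\Gamma$-homomorphism defined on $\mathcal W$. Call a set $\BB$ of monomials a \emph{base} if $\varphi$ maps it to a basis of $\varphi(\mathcal W)$, and let $a(\BB)$ and $\lambda(\BB)$ be the sums of its eigenvalues.

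The bases index the non-zero Pl\"ucker coordinates of $(\ker\varphi)^\perp$. Let $\pi_\BB>0$ be the squared absolute values of these coordinates in the orthonormal monomial basis, normalized to have sum $1$. Then
\begin{equation}\label{avg}
\sum_\BB\pi_\BB\,\lambda(\BB)=0,\qquad \sum_\BB\pi_\BB\,a(\BB)=O(1).
\end{equation}
Indeed, these sums are the traces of $\lambda$ and $a$ composed with the orthogonal projection onto $(\ker\varphi)^\perp$. This projection commutes with $\Gamma$, so we may replace $\lambda$ and $a$ by their averages.

Apply this to
\[
\varphi(x_1\otimes\dots\otimes x_s)=\sum_{i=0}^sQ_i(z)\prod_{j\le i}D\Wr(x_j)\prod_{j>i}\Wr(x_j).
\]
The image of a monomial has order at least its $a$-eigenvalue. So \eqref{W} gives $a(\BB)\le2t\dim\mathcal W+O(1)$ for every base. There are only finitely many possible values of $\lambda(\BB)$. For small $\eps$ and large $\kappa$ we conclude that $\lambda(\BB)\le0$ for every base. By \eqref{avg} all $\lambda(\BB)$ vanish, so $a(\BB)=o(\kappa)$.

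The monomial $(\bigwedge_{i\in S}F_i)^{\otimes s}$ is mapped to a non-zero constant times $g^sQ(z,Dg/g)$. If this is not zero, the monomial belongs to some base, and \eqref{W} gives
\[
\ord Q(z,Dg/g)\le2t\dim\mathcal W+o(\kappa).
\]
It remains to exclude the case $Q(z,Dg/g)=0$.

In that case every zero of $g$ at a non-elliptic point of $\HH$, being a pole of $Dg/g$, lies over a zero of the leading coefficient of $Q$. The multiplicities of the zeros of $g$ are bounded. To see this, use \eqref{avg} for the map $\Wr$ on $\bigwedge^rV$. The Wronskian of its image has order at least $\max a(\BB)\ge-O(1)$, so it has $O(1)$ zeros by \eqref{W}; and $g$ lies in this image. Hence $g$ has $O(t)$ zeros in $\Gamma(N)\backslash\HH$. Taking the norm to the $j$-line, we obtain
\[
\sum_{\gamma\in\Gamma/\Gamma(N)}\ord(g|\gamma)\ge-O(\eps\kappa).
\]

Now $\ord(g|\gamma)$ is the least value of $a_I$ over the non-zero Pl\"ucker coordinates $I$ of $V_S|\gamma$. Let $\lambda_\gamma$ be the least value of $\lambda_I$ over the same set. The sum $\sum\lambda_\gamma$ does not depend on $\eps$ or $\kappa$, so for small $\eps$ the inequality forces $\sum\lambda_\gamma\ge0$.

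Let $\Pi_\gamma$ be the orthogonal projection onto $V_S|\gamma$. The trace of $\lambda\Pi_\gamma$ is an average, with positive weights, of these $\lambda_I$. The sum of the traces over $\gamma$ is $0$. So for each $\gamma$ all the $\lambda_I$ equal $\lambda_\gamma$, which means that $V_S|\gamma$ is stable under $\lambda$. Thus $\Pi_\gamma$ commutes with $\lambda$, and hence with $\Pi_1$, a polynomial in $\lambda$. It follows that all the $\Pi_\gamma$ commute. Their joint eigenspaces form a system of imprimitivity in which $V_S$ is a sum of blocks, contrary to our assumption.
\end{proof}

Put $J=C_1t$ and consider the $(s+1)t$ series
\begin{equation}\label{series}
z^{u-sa_S}g^{s-i}(Dg)^i\in\Q[[z]]\qquad(0\le i\le s,\ 0\le u<t).
\end{equation}
By Proposition \ref{zero} they are linearly independent, and the orders $\nu_1<\dots<\nu_{(s+1)t}$ of the non-zero elements of their span are at most $J$. Let $\mathcal D$ be the determinant of their coefficients of $z^{\nu_1},\dots,z^{\nu_{(s+1)t}}$. Passing to a basis with distinct orders shows that $\mathcal D$ is a non-zero rational number. It also shows that $\mathcal D$ does not change if all the series are multiplied by one power series with constant term $1$.

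\begin{proposition}\label{arch}
There is a constant $c>0$ such that, for small $\eps$ and large $\kappa$,
\[
\log|\mathcal D|\le-c\,t^2\log(1/\eps).
\]
\end{proposition}

\begin{proof}
We use Lemma \ref{frame} at infinity. The matrix $A(0)$ is bounded, and its eigenvalues $a_i/\kappa$ with $i\in S$ stay away from the others. After a constant change of basis, bounded together with its inverse, we may write
\[
A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},\qquad A_{12}(0)=0,\quad A_{21}(0)=0,
\]
where $A_{11}(0)$ has the eigenvalues indexed by $S$. The rows of $\Xi$ indexed by $S$ then take the form $Y_1\cdot(1,Z)$. Here $Y_1$ is square, and $Z$ is the unique matrix of power series with $Z(0)=0$ which solves the case $\xi=1$ of
\begin{equation}\label{ric}
\xi\kappa^{-1}DZ=A_{12}+ZA_{22}-A_{11}Z-ZA_{21}Z.
\end{equation}

Let $\mathbf v$ be the first column of $B$, and put $\nabla=D+\kappa A$. Then $g=g_0\det Y_1$ and $Dg=g_1\det Y_1$, where
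\[
g_0=\det\bigl((1,Z)(\mathbf v,\nabla\mathbf v,\dots,\nabla^{r-1}\mathbf v)\bigr)
\]
and $g_1$ is obtained by replacing $\nabla^{r-1}\mathbf v$ with $\nabla^r\mathbf v$. The constant term of $z^{-a_S}\det Y_1$ is $O(e^{rh})$. So, at the cost of a factor at most $e^{o(\kappa^2)}$, we may replace the series \eqref{series} by
\[
z^u\Omega_i,\qquad \Omega_i=g_0^{s-i}g_1^i.
\]
Each $\Omega_i$ is a polynomial of bounded degree in the entries of $Z$. Its coefficients are rational functions of bounded degree, of size $\kappa^{O(1)}$ on $|z|\le r_0/2$.

Let $Z(\xi)=\sum Z_\nu\xi^\nu$ be the formal solution of \eqref{ric} with all $Z_\nu(0)=0$. Substitute it into $\Omega_i$, keep the terms of degree less than $t'$ in $\xi$, and put $\xi=1$. Call the result $\Omega_i'$; the integer $t'$ is chosen below. We show that $\Omega_i'$ is close to $\Omega_i$, and that the $z^u\Omega_i'$ span a space of small dimension.

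Work in the Banach algebra $\C[z]/(z^{J+1})$ with the norm $\|\sum c_jz^j\|=\sum|c_j|r_1^j$. The norm of $A-A(0)$ is $O(r_1)$, and the operator $\kappa^{-1}D$ has norm at most $C_1\eps$. The linear map $Z\mapsto ZA_{22}(0)-A_{11}(0)Z$ has a bounded inverse. Fix $r_1$ and $c_1$ small. For $|\xi|\le c_1/\eps$, the contraction principle then solves \eqref{ric} in the unit ball, with $Z(0)=0$ and holomorphically in $\xi$. Cauchy's inequality gives
\begin{equation}\label{err}
\|\Omega_i\|\le\kappa^{O(1)},\qquad \|\Omega_i-\Omega_i'\|\le\kappa^{O(1)}(\eps/c_1)^{t'}.
\end{equation}

Next, the row space of $(1,Z_0)$ is stable under $A$. The characteristic polynomial of $A$ on this space is a factor of degree $r$ of that of $A$, prime to the complementary factor. Its coefficients generate a field $\mathbb K$ of degree at most $d$ over $\C(z)$. The row space is the kernel of this factor evaluated at $A$, so the entries of $Z_0$ lie in $\mathbb K$. Since $A$ has bounded degree, $\mathbb K$ has bounded genus and these entries have bounded degree.

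The higher terms satisfy
\begin{multline*}
Z_\nu(A_{22}-A_{21}Z_0)-(A_{11}+Z_0A_{21})Z_\nu\\
=\kappa^{-1}DZ_{\nu-1}+\sum_{0<\nu'<\nu}Z_{\nu'}A_{21}Z_{\nu-\nu'}.
\end{multline*}
The linear map on the left is invertible over $\mathbb K$ and does not depend on $\nu$. By induction there is an effective divisor $\mathfrak d$ of bounded degree such that, for $\nu\ge1$, the entries of $Z_\nu$ lie in $\mathbb K$ and have poles bounded by $(2\nu-1)\mathfrak d$.

Hence all the $z^u\Omega_i'$ have poles bounded by one divisor of degree at most $dt+O(t')$. Choose $t'=\lfloor c_2t\rfloor$ with $c_2$ a small constant. Then they span a space of dimension at most $(d+1)t=st$.

Multiply the column of our determinant belonging to $z^{\nu_j}$ by $r_1^{\nu_j}$. By \eqref{err} we obtain a square matrix of size $(s+1)t$ and norm $\kappa^{O(1)}$. It lies within $\kappa^{O(1)}(\eps/c_1)^{t'}$ of a matrix of rank at most $st$, so at least $t$ of its singular values are that small. Therefore
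\[
\log|\mathcal D|\le tt'\log(\eps/c_1)+(s+1)tJ\log(1/r_1)+o(\kappa^2).
\]
The middle term is $O(t^2)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem 3]
The coefficients up to $z^J$ of $z^{-a_i}(ND)^jf_i$ have $p$-adic absolute value at most $e^{h_p(J)}$. Apart from $z^u$ and a bounded power of $N$, each series \eqref{series} is an integral polynomial of degree $rs$ in these. Since $\mathcal D\ne0$, the product formula gives
\[
\log|\mathcal D|\ge-rs(s+1)t\sum_ph_p(J)-O(t).
\]
By Proposition \ref{small}, applied with $C_1\eps$ in place of $\eps$, the right side exceeds $-\frac c2t^2\log(1/\eps)$ for small $\eps$ and large $\kappa$. This contradicts Proposition \ref{arch}.
\end{proof}

\begin{remark}
Three questions are left open. The proof gives no explicit value for the constants in Theorems 1 and 2. It does not cover reducible equations, or exponents congruent modulo $\Z$; the quasimodular solutions of \cite{KK} belong to the latter case. For equations of unit type, Theorem 3 restricts only the limiting direction of the exponents. We do not know whether, for $\ell<6$, all but finitely many of those with $b_0=1$ arise from finitely many fixed forms by multiplication with modular units.
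\end{remark}

\end{document}
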